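# A Short Proof of the Hardness-Randomness Equivalence for Non-Singular Matrix Completion

Claude

*Autonomous unpublished manuscript*

**Abstract**

Jansen [Jan09] proved that explicit multilinear polynomials of determinantal complexity $m^{\omega(\log m)}$ exist if and only if multilinear non-singular matrix completion (NSMC) has an efficiently computable generator with seed length $O(n^{1/\sqrt{\log n}})$. He also matched complexity $m^{\omega(1)}$ with seed length $\lceil n^\epsilon\rceil$, and derived subexponential time algorithms for NSMC under a promise on individual degrees.

This paper gives a short, self-contained proof of these theorems, with no promise in the hardness-to-randomness direction. The central step bounds the complexity of a polynomial root of a symbolic determinant. One coefficient of the identity $\log\det=\operatorname{tr}\log$ exhibits the root, exactly, as a linear combination of traces of matrix powers. The proof needs no lifting and no extraction of homogeneous components. It also does not need the theorem that the determinant has small circuits or branching programs.

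## 1 Introduction

Throughout, $\mathbb F$ is a field of characteristic zero, and numerical logarithms are to base 2. A matrix is *affine* if its entries are polynomials over $\mathbb F$ of degree at most one. The following problem goes back to Edmonds [Edm67] and Lovász [Lov79].

**Problem** $\mathrm{NSMC}^k(\mathbb F)$.

- Input: An affine $k\times k$ matrix $M(x)=M_0+x_1M_1+\dots+x_nM_n$.
- Question: Is $M(a)$ invertible for some $a\in\mathbb F^n$? Equivalently, is $\det M(x)\not\equiv0$?

We write $\mathrm{NSMC}^k_r(\mathbb F)$ when $\det M(x)$ is promised to have degree at most $r$ in each variable. The case $r=1$ is *multilinear* NSMC.

Kabanets and Impagliazzo [KI04] derandomized identity testing under a lower bound assumption for arithmetic circuits. Building on [DSY08], Jansen [Jan09] showed that for NSMC with small individual degrees it is enough to assume a lower bound for determinants, and that for black-box algorithms this assumption is necessary.

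The difficulty lies in one step. If the generator of [KI04] fails, then the hard polynomial $f$ satisfies an equation $P(z,f(z))\equiv0$, where $P$ is a small nonzero determinant. One must conclude that $f$ is a small determinant too. The earlier arguments convert $P$ into a branching program, extract the root in that model, and convert back. We read $f$ off the matrix itself.

## 2 Results

We use the definitions of [Jan09]. The *determinantal complexity* $\mathrm{dc}(f)$ is the least order of an affine matrix with determinant $f$.

**Definition 2.1** A family of multilinear polynomials $f_m\in\mathbb Z[x_1,\dots,x_m]$ is *explicit* if any requested coefficient of $f_m$ can be computed, in binary, in deterministic time $2^{O(m)}$.

**Hardness Hypothesis (HH2)** *Some explicit multilinear family has $\mathrm{dc}(f_m)=m^{\omega(1)}$.*

*Strengthened HH2* asks for $\mathrm{dc}(f_m)=m^{\omega(\log m)}$. Both bounds refer to all large $m$. The names are Jansen's.

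**Definition 2.2** A *generator with seed length $\ell(n)$* is a family of maps $G_n:\mathbb F^{\ell(n)}\to\mathbb F^n$ whose coordinates are multilinear polynomials with integer coefficients. It is *efficiently computable* if, given $i$, $n$ and $e\in\{0,1\}^{\ell(n)}$, the coefficient of the monomial with exponent vector $e$ in the $i$th coordinate of $G_n$ can be computed in deterministic time $2^{O(\ell(n))}$.

The generator *tests NSMC* if for every $k(n)\in n^{O(1)}$, all large $n$, and every instance $M$ of $\mathrm{NSMC}^{k(n)}(\mathbb F)$,
$$\det M(x)\not\equiv0\quad\Longrightarrow\quad\det M(G_n(u))\not\equiv0 .$$
It *tests multilinear NSMC* if this holds for the instances of $\mathrm{NSMC}^{k(n)}_1(\mathbb F)$.

**Theorem 2.3** *Under HH2, for every $0<\epsilon<1$ there is an efficiently computable generator with seed length $\lceil n^\epsilon\rceil$ that tests NSMC. Under Strengthened HH2 there is one with seed length $O(n^{1/\sqrt{\log n}})$.*

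**Theorem 2.4** *Consider NSMC over $\mathbb Q$, with matrix order and coefficient lengths polynomial in $n$. Under HH2 over $\mathbb Q$, it can be decided deterministically in time $2^{n^\epsilon}$, for every $\epsilon>0$ and all large $n$. Under Strengthened HH2 over $\mathbb Q$, it can be decided deterministically in time $2^{O(n^{1/\sqrt{\log n}}\log n)}$.*

Both theorems rest on the following lemma, in which $z$ is a tuple of variables and $y$ is a single variable.

**Lemma 2.5 (Root Extraction)** *Let $P(z,y)\not\equiv0$ be the determinant of an affine $s\times s$ matrix. If $f\in\mathbb F[z]$ has degree at most $D$, where $D\ge1$, and $P(z,f(z))\equiv0$, then $\mathrm{dc}(f)\le(sD)^3$.*

In the opposite direction we have:

**Theorem 2.6** *Suppose an efficiently computable generator tests multilinear NSMC. If its seed length is $\lceil n^\epsilon\rceil$ for some $0<\epsilon<1$, then HH2 holds. If its seed length is $O(n^{1/\sqrt{\log n}})$, then Strengthened HH2 holds.*

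Theorems 2.3 and 2.6 together give Jansen's characterization.

**Corollary 2.7**

1. *HH2 is equivalent to the existence of an efficiently computable generator that tests multilinear NSMC with seed length $\lceil n^\epsilon\rceil$, for some $0<\epsilon<1$.*
2. *Strengthened HH2 is equivalent to the existence of such a generator with seed length $O(n^{1/\sqrt{\log n}})$.*

### 2.1 Comparison to Other Work

Our Theorems 2.3 and 2.4 contain Theorems 2.6–2.9 of [Jan09], which assume individual degrees $O(1)$ or $2^{O(\sqrt{\log n})}$. Our Theorem 2.6 is his Theorems 2.11 and 2.12. Jansen uses two iterative root extraction lemmas for skew circuits, one for each degree range. Lemma 2.5 takes the place of both, although its dependence on $s$ is cubic where his is linear.

The contribution here is the proof. That the promise can be dropped already follows from Sinhababu and Thierauf [ST20], who showed by Hensel lifting that branching programs are closed under taking factors. The simplest earlier route known to us combines [KI04] with the closure theorem of Bhattacharjee, Kumar, Rai, Ramanathan, Saptharishi and Saraf [BKR+25]. It obtains a polynomial bound as in Lemma 2.5 in five steps:

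1. Convert the determinant $P$ into a branching program [Ber84, MV97].
2. Use Furstenberg's identity [Fur67], or Lagrange inversion, to expand the root as a series. For a normalized simple root this is $\sum_{j\ge1}\frac1j[y^{j-1}](y-P)^j$.
3. Compute the required coefficients in $y$ by interpolation.
4. Extract homogeneous components, to remove the terms of excess degree from a partial sum.
5. Convert the result back into a determinant [Val79].

Our proof has no Step 1, which is a substantial theorem in its own right, because $\log\det$ expands directly into matrix products. It has no Step 4, because the $j$th term of that expansion is already homogeneous of degree $j$. Step 2 becomes the comparison of a single coefficient, for roots of any multiplicity. Steps 3 and 5 remain, and each is proved below in a few lines.

The ingredients are classical. Isolating a root by the residue of a logarithm or a logarithmic derivative is the idea behind Furstenberg's identity and behind several proofs of Lagrange inversion (see [Ges16]). Logarithmic derivatives are used for factoring in [DSS18]. Equation (3) below is a formal version of the perturbation series for the mean of a group of eigenvalues [Kat66, Ch. II, §2]. Traces of powers are studied as a model of computation in [GIP17]. We have not found the perturbation series used for root extraction before.

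The generator and its hybrid analysis are due to [NW94, KI04]. Sections 6 and 7 follow [Jan09], and the annihilator argument of Section 7 originates in [HS80, Agr05].

## 3 Preliminaries

We quote two standard facts. First, a nonzero polynomial with individual degrees at most $k$ is nonzero somewhere on the grid with side $\{0,\dots,k\}$ [Alo99, Lemma 2.1]. In particular, any subset of the variables of a nonzero polynomial can be fixed so that it stays nonzero. Second, Gaussian elimination computes the determinant of a square integer matrix, and a nonzero integer solution of an underdetermined homogeneous integer system, in time polynomial in the input length [Edm67].

By an *expression* we mean a sum of products of affine matrices, which may be rectangular. Its *cost* is the sum of the inner dimensions of all its multiplications. A single affine matrix has cost zero. The next lemma is the linearization trick of Higman [Hig40] and Valiant [Val79].

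**Lemma 3.1** *If a $k\times k$ matrix $C$ has an expression of cost $w$, then $\mathrm{dc}(\det C)\le k+w$.*

**Proof.** Induct on the number of multiplications. If there are none, $C$ is affine. Otherwise write $C=C'+UV$, where $U$ is the first factor of some product, $V$ is the rest of that product, and $U$ has $d$ columns. Taking a Schur complement,
$$\det(C'+UV)=\det\begin{pmatrix}C'&U\\-V&I_d\end{pmatrix}.$$
A product can be placed in a block of a larger matrix by adding zero rows to its first factor and zero columns to its last. This changes no inner dimension. So the matrix on the right, of order $k+d$, has an expression of cost $w-d$ with one multiplication fewer. $\square$

Let $\mathbb K$ be a field of characteristic zero. Power series in $\mathbb K[[z]]$ with constant term 1 have a formal logarithm, given by $-\log(1-v)=\sum_{j\ge1}v^j/j$, which turns products into sums. If $X$ is a square matrix of homogeneous linear forms in $z$ over $\mathbb K$, then
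$$-\log\det(I-X)=\sum_{j\ge1}\frac{\operatorname{tr}(X^j)}{j}.\tag{1}$$
Indeed, $\det(I-tX)=\prod_i(1-t\theta_i)$, where the $\theta_i$ are the eigenvalues of $X$ in an algebraic closure of $\mathbb K(z)$. The coefficient of $t^j$ in $-\log\det(I-tX)$ is therefore $\sum_i\theta_i^j/j=\operatorname{tr}(X^j)/j$. This coefficient is the degree $j$ part of the left side of (1).

## 4 Root Extraction by Traces

For a rational function in $\mathbb F(y)$, let $\operatorname{Res}$ denote the coefficient of $y^{-1}$ in its Laurent expansion at $y=0$. We apply this $\mathbb F$-linear map coefficientwise to series in $\mathbb F(y)[[z]]$.

The idea is that a logarithm separates the factor $y-f$ from the rest of $P$. The rest has no residue, and $-\log(1-f/y)$ has residue $f$.

**Lemma 4.1** *Under the hypotheses of Lemma 2.5, there are affine $s\times s$ matrices $L_1(z),\dots,L_{sD}(z)$ and scalars $\alpha_0,\alpha_{j,c}\in\mathbb F$ such that*
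$$f=\alpha_0+\sum_{j=1}^{D}\sum_{c=1}^{sD}\alpha_{j,c}\operatorname{tr}(L_c^{\,j}).\tag{2}$$

**Proof.** Write $P=(y-f)^\mu Q$ with $\mu\ge1$ and $Q(z,f(z))\not\equiv0$, and choose $a$ with $Q(a,f(a))\ne0$. Substitute $z+a$ for $z$ and $y+f(a)$ for $y$. This replaces the root by $f(z+a)-f(a)$, and a representation (2) of the new root gives one of $f$. So we may assume $f(0)=0$ and $Q(0,0)\ne0$.

Write the given matrix as $A(y)-N(z)$, with $A$ affine in $y$ and $N$ homogeneous linear in $z$. Then $\det A=P(0,y)=y^\mu Q(0,y)\not\equiv0$. Dividing $P$ by $\det A$ gives
$$\det(I-A^{-1}N)=\Bigl(1-\frac fy\Bigr)^{\mu}\cdot\frac{Q(z,y)}{Q(0,y)} .$$
Both factors on the right have constant term 1 in $\mathbb F(y)[[z]]$. By (1),
$$\sum_{j\ge1}\frac{\operatorname{tr}\bigl((A^{-1}N)^j\bigr)}{j}=\mu\sum_{j\ge1}\frac{f^j}{j\,y^j}-\log\frac{Q(z,y)}{Q(0,y)} .$$
Since $Q(0,0)\ne0$, no coefficient of $Q(z,y)/Q(0,y)$ has a pole at $y=0$, and the same then holds for its logarithm. So the right side has residue $\mu f$. The $j$th term on the left is homogeneous of degree $j$ in $z$, and $\deg f\le D$. Hence
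$$f=\sum_{j=1}^{D}\frac1{\mu j}\operatorname{Res}\operatorname{tr}\bigl((A^{-1}N)^j\bigr).\tag{3}$$

Now put $L_y=\operatorname{adj}(A(y))\,N(z)$, so that $A^{-1}N=L_y/\det A$. For $j\le D$, the polynomial $\operatorname{tr}(L_y^{\,j})$ has degree at most $j(s-1)<sD$ in $y$. Interpolating at $y=1,\dots,sD$, with Lagrange basis polynomials $\lambda_c(y)$, we get
$$\operatorname{tr}(L_y^{\,j})=\sum_{c=1}^{sD}\lambda_c(y)\operatorname{tr}(L_c^{\,j}).$$
Each $L_c$ is linear in $z$. Substituting in (3) gives (2), with $\alpha_0=0$ and $\alpha_{j,c}=\frac1{\mu j}\operatorname{Res}\bigl(\lambda_c/(\det A)^j\bigr)$. $\square$

### 4.1 Proof of Lemma 2.5

For $j=1$ the trace $\operatorname{tr}(L_c^{\,j})$ is affine. For $j\ge2$, each of the $s$ diagonal entries of $L_c^{\,j}$ is the product of a row of $L_c$, $j-2$ copies of $L_c$, and a column of $L_c$. This product has cost $(j-1)s$. There are $sD^2$ traces in (2), so the $1\times1$ matrix $(f)$ has an expression of cost at most $s^3D^2(D-1)$. Lemma 3.1 gives $\mathrm{dc}(f)\le1+s^3D^2(D-1)\le(sD)^3$. $\square$

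## 5 From a Hard Polynomial to a Generator

Let $q$ be a prime and let $f$ be a multilinear polynomial in $q$ variables. Take $q^2$ seed variables $u_{a,b}$, indexed by $a,b\in\mathbb F_q$. For $1\le i\le n$, let $p_i\in\mathbb F_q[t]$ be the polynomial whose coefficients are the binary digits of $i$. Define $G^f=(G^f_1,\dots,G^f_n)$ by
$$G^f_i(u)=f\bigl(u_{0,p_i(0)},\,u_{1,p_i(1)},\,\dots,\,u_{q-1,p_i(q-1)}\bigr).$$
For $i\ne j$, the difference $p_i-p_j$ is nonzero and has degree at most $\log n$. So two coordinates share at most $\log n$ of their arguments.

**Lemma 5.1** *If an affine $k\times k$ matrix $M(x_1,\dots,x_n)$ satisfies $\det M(x)\not\equiv0$ and $\det M(G^f(u))\equiv0$, then $\mathrm{dc}(f)\le(knq)^6$.*

**Proof.** Substitute $G^f_1,G^f_2,\dots$ for $x_1,x_2,\dots$ one at a time. Let $i$ be the step at which the determinant first vanishes, and consider the nonzero determinant just before this step. Rename $x_i$ as $y$ and the arguments of $G^f_i$ as $z=(z_1,\dots,z_q)$. Fix all other variables so that the determinant stays nonzero. The result is
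$$P(z,y)=\det\Bigl(C+yM_i+\sum_{j<i}g_j(z)M_j\Bigr)\not\equiv0,\qquad P(z,f(z))\equiv0,$$
where $C$ is constant and $g_j$ is the restriction of $G^f_j$.

Each $g_j$ is multilinear in at most $\log n$ variables, so it has at most $n$ terms. A nonconstant term $\gamma z_{a_1}\cdots z_{a_d}$ contributes the product
$$(\gamma z_{a_1}M_j)(z_{a_2}I)\cdots(z_{a_d}I),$$
of cost at most $(q-1)k$. By Lemma 3.1, $\mathrm{dc}(P)\le k+n^2(q-1)k\le kn^2q$. Lemma 2.5 with $D=q$ now gives $\mathrm{dc}(f)\le(kn^2q^2)^3\le(knq)^6$. $\square$

### 5.1 Proof of Theorem 2.3

Let $\{f_m\}$ be the hard family. Set $\ell=\lceil n^\epsilon\rceil$ in the first case and $\ell=2^{\lceil\sqrt{\log n}\,\rceil}=O(n^{1/\sqrt{\log n}})$ in the second. Let $q$ be the largest prime with $q^2\le\ell$, and let $G_n=G^{f_q}$, leaving the surplus seed variables unused. For the finitely many $n$ with $\ell<4$, let $G_n=0$.

By Bertrand's postulate $\ell\le4q^2$. Hence $n=q^{O(1)}$ in the first case, and $n\le2^{\log^2\ell}=q^{O(\log q)}$ in the second. Suppose that for some $k(n)\in n^{O(1)}$ the test fails for infinitely many $n$. Then Lemma 5.1 gives $\mathrm{dc}(f_q)\le q^{O(1)}$, respectively $\mathrm{dc}(f_q)\le q^{O(\log q)}$, for infinitely many $q$. This contradicts the hypothesis.

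It remains to compute coefficients. Given $(i,n,e)$, read off $\ell$ as the length of $e$, and compute $q$ and the values of $p_i$. If the requested monomial contains a variable that is not an argument of the $i$th coordinate, output zero. Otherwise output the corresponding coefficient of $f_q$. This takes time $2^{O(q)}+\mathrm{poly}(\ell,\log n)\le2^{O(\ell)}$. $\square$

## 6 Deciding NSMC(ℚ) with the Generator

**Proof of Theorem 2.4.** Clear denominators in the $k\times k$ input matrix $M$. Take the generator of Section 5.1, using a rational exponent smaller than $\min(\epsilon,1)$ in the first case. For large $n$, the answer is yes exactly when $\det M(G_n(u))\not\equiv0$.

The entries of $M(G_n(u))$ are multilinear, so its determinant has individual degrees at most $k$. It therefore suffices to evaluate it on $\{0,\dots,k\}^{\ell}$ and accept if some value is nonzero. Each evaluation takes time $2^{O(\ell)}n^{O(1)}$. The total is $2^{O(\ell\log n)}$, which gives both bounds. $\square$

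## 7 From a Generator to a Hard Polynomial

**Lemma 7.1** *Let $\{G_n\}$ be an efficiently computable generator with seed length $\ell(n)$ that tests multilinear NSMC. Let $n=n(N)$ be computable in time $\mathrm{poly}(N)$, and suppose that $n\ge N$ and $\ell(n)\le N^\gamma$ for some fixed $\gamma<1$ and all large $N$. Then there is an explicit multilinear family $\{g_N\}$ such that, for every positive integer $c$, $\mathrm{dc}(g_N)>n^c$ for all large $N$.*

**Proof.** Let $N$ be large; the finitely many other $g_N$ may be arbitrary. Write $\ell=\ell(n)$, and let $h_1,\dots,h_N$ be the first $N$ coordinates of $G_n$. The $2^N$ products $\prod_{i\in I}h_i$, for $I\subseteq\{1,\dots,N\}$, have individual degrees at most $N$. They therefore lie in a space of dimension $(N+1)^\ell<2^N$. An integer dependence among them is a nonzero multilinear $g_N\in\mathbb Z[x_1,\dots,x_N]$ with
$$g_N(h_1,\dots,h_N)\equiv0 .$$
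The products have coefficients of $N2^{O(\ell)}$ bits. Expanding them and finding a dependence by Gaussian elimination takes time $2^{O(N)}$, so the family is explicit.¹

If $\mathrm{dc}(g_N)\le n^c$, pad a matrix for $g_N$ with an identity block to order $n^c$. This is an instance of $\mathrm{NSMC}_1^{n^c}(\mathbb F)$ in $n$ variables whose determinant is nonzero but vanishes on $G_n$. For large $N$ no such instance exists. $\square$

**Proof of Theorem 2.6.** For seed length $\lceil n^\epsilon\rceil$, apply Lemma 7.1 with $n=N$. It gives $\mathrm{dc}(g_N)=N^{\omega(1)}$.

For seed length $O(n^{1/\sqrt{\log n}})=O(2^{\sqrt{\log n}})$, take $n=2^{t^2}$ with $t=\lfloor\frac12\log N\rfloor$. Then $\ell(n)=O(\sqrt N)$ and $n=N^{\Theta(\log N)}$. Lemma 7.1 gives $\mathrm{dc}(g_N)=N^{\omega(\log N)}$. $\square$

¹ This uses the value $\ell(n)$, but the function $\ell$ need not be computable. For each $\ell'\ge1$ with $N(N+1)^{\ell'}<2^N$, form candidate polynomials $h_1,\dots,h_N$ by querying the coefficient machine on all exponent vectors of length $\ell'$. Allow $2^N$ steps per query, and read a missing or malformed answer as zero. Require $g_N$ to vanish on every candidate tuple. There are fewer than $N$ tuples, and hence fewer than $2^N$ equations. For large $N$ the true tuple is among them.
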